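\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Fl}{\mathrm{Fl}}

\title[Local color-position symmetry]{Local color-position symmetry in stochastic vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the color-position symmetry of Borodin-Bufetov can be applied to one part of a system at a time. For the colored stochastic six vertex model on arbitrary reduced wiring diagrams, with $0<q<1$ and generic rapidities, we find all identities in law between vectors of height functions. Two such vectors have the same law if and only if their two-dimensional marginals agree, and this happens if and only if an explicit combinatorial condition holds. As a consequence, an arbitrary sequence of swaps acting on a bundle of lines inside a diagram can be reversed on its own. These results contain the symmetry theorem of Borodin-Bufetov, as well as Galashin's flip theorem for rectangles and his classification for skew domains.
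\end{abstract}

\maketitle

\section{Introduction}

Angel-Holroyd-Romik \cite{AHR} and Amir-Angel-Valk\'o \cite{AAV} discovered that colors and positions play interchangeable roles in the multi-species exclusion process. Borodin-Wheeler \cite{BW} found a related identity for the colored stochastic six vertex model, and Borodin-Bufetov \cite{BB} proved a statement that applies to both models. We begin by recalling it.

Fix $q\in[0,1]$. In the \emph{packed} configuration on the sites $1,\dots,n$, site $c$ holds a particle of color $c$. The \emph{asymmetric swap} $W_{(j,j+1),x}$ exchanges the particles at $j$ and $j+1$ with probability $x$ if the left one has the smaller color, and with probability $qx$ otherwise. Apply a finite sequence of swaps, with arbitrary bonds and parameters, to the packed configuration, and let $\pi(c)$ be the final position of color $c$. The Symmetry Theorem \cite[Theorem 2.2]{BB} says that the same sequence run backwards produces a permutation with the law of $\pi^{-1}$.

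Bufetov \cite{Bu} and Galashin \cite{G} identified this symmetry with the standard anti-involution of the Hecke algebra. This extends it to all Coxeter groups; see \cite{BP} for a recent use in affine type. In all these versions the whole system is reversed at once.

Symmetries that move some observables and keep others in place began with the shift-invariance of Borodin-Gorin-Wheeler \cite{BGW}; see also Dauvergne \cite{D}, and He \cite{H} for the half-space. The strongest results for the six vertex model that we know of are due to Galashin \cite{G} (cf.\ \cite{BK} for another approach and \cite[Section 8.3]{P} for a recent account). He proved a flip theorem, and deduced that on \emph{skew domains} of the square lattice a transformation that preserves the law of each height function in a family also preserves their joint law. For other arrangements of lines this is false, already with three lines (Example \ref{ex:three}). In this paper we find the complete answer for all arrangements in which two lines cross at most once.

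A \emph{diagram} $\D$ is a set of $n$ \emph{wires} together with two bijections $p,w$ from this set to $\{1,\dots,n\}$. The wire $c$ enters at site $p(c)$, exits at site $w(c)$, and carries a \emph{rapidity} $z_c$. We write $a\prec b$ if $p(a)<p(b)$ and $w(a)>w(b)$. Draw the wires so that such pairs cross once and no other pairs cross. Start from the packed configuration, and at the crossing of $a\prec b$ apply the swap with parameter
\begin{equation}\label{eq:x}
x_{ab}=\frac{z_b-z_a}{z_b-qz_a}.
\end{equation}
By the Yang-Baxter equation, the law of the resulting permutation $\pi$ does not depend on the drawing. Its weights are rational functions of the rapidities, and they are probabilities when $0<z_a<z_b$ for all $a\prec b$. \emph{Equality in law will always mean equality of these rational functions.}

A \emph{cut} is a pair $\kappa=(i,j)$ with $0\le i,j\le n$, and its \emph{height function} is
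$$
H(\kappa)=\#\{1\le r\le i:\ \pi(r)>j\}.
$$
Put $I=\{c:p(c)\le i\}$ and $J=\{c:w(c)\le j\}$. The cut divides the wires into four sets,
$$
A=I\setminus J,\qquad B=J\setminus I,\qquad L=I\cap J,\qquad R=(I\cup J)^c.
$$
The wires in $A$ and $B$ \emph{cross} the cut, rightwards and leftwards respectively. Those in $L$ and $R$ lie on its left and right \emph{side}. The cut is \emph{proper} if $A$ and $B$ are nonempty; otherwise its height is constant.

For a family of cuts $\{\kappa_k\}$ we write $H_k,A_k,B_k$, and so on. Cuts $k$ and $l$ \emph{overlap} if $A_k\cap A_l\ne\varnothing$ and $B_k\cap B_l\neq\varnothing$. A wire \emph{separates} them if it belongs to
$$
Z_{kl}=(L_k\cap R_l)\cup(R_k\cap L_l).
$$

\smallskip

\noindent\textbf{Local Symmetry Theorem} (cf.\ Theorems \ref{th:suff} and \ref{th:nec} below).
\emph{Let $\D$ and $\D'$ be diagrams on the same set of wires, with finite families of cuts $\{\kappa_k\}$ and $\{\kappa'_k\}$. Consider the following statements, in which primes refer to $\D'$.}
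\begin{enumerate}[(a)]
\item \emph{The vectors $(H_k)_k$ and $(H'_k)_k$ have the same law.}
\item \emph{The pairs $(H_k,H_l)$ and $(H'_k,H'_l)$ have the same law for all $k,l$.}
\item \emph{$A_k=A'_k$ and $B_k=B'_k$ for all $k$, and $Z_{kl}=Z'_{kl}$ whenever $k$ and $l$ overlap.}
\end{enumerate}
\emph{For every $q\in[0,1]$, {\rm(c)} implies {\rm(a)}. If $0<q<1$ and all cuts are proper, the three statements are equivalent.}

\smallskip

To see why this is a local form of color-position symmetry, rotate a diagram and its cuts by 180 degrees. The sets $A_k$ and $B_k$ are unchanged, while \emph{every} wire moves to the other side of every cut that it does not cross. The Symmetry Theorem says that this preserves the law of the heights. Condition (c) allows \emph{any subset} of the wires to change sides. It even allows a wire to change sides for some cuts and not for others, provided that overlapping cuts are treated alike. The converse says that there are no further identities.

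The proof represents the heights as ranks of submatrices of a single matrix, whose ``distribution'' is given by an equivariant motivic Chern class. This dictionary is not new. Knutson and Zinn-Justin \cite{KZ} express motivic Segre classes through $R$-matrices on wiring diagrams, building on \cite{FRW,AMSS}, and Rim\'anyi \cite{R} interprets the corank of a matrix as a statistic of the rational six vertex model. Galashin \cite{G} had also related a specialization of his flip theorem to positroid varieties. Our contribution is a polynomial change of variables that turns one family of ranks into the other whenever (c) holds. In it, moving one wire across the cuts is a single pivot operation.

\subsection*{Reversing arbitrary swaps inside a larger system}
Take a bundle of wires that enter at consecutive sites and exit at consecutive sites. Attach to its two ends arbitrary sequences of swaps, whose parameters need not have the form \eqref{eq:x}. Theorem \ref{th:cable} shows that rotating this bundle alone, together with its swaps, reflects the corresponding block of the matrix of $\pi$, and that this holds jointly with two other blocks, which stay as they are. When there are no other wires, this is the Symmetry Theorem of \cite{BB} in full generality. For a rectangle with no extra swaps, it is the flip theorem of \cite{G}.

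Here is a simple new case (Corollary \ref{cor:triangle}). Let all wires cross each other, and put $\sigma(r)=n+1-\pi(r)$. The Symmetry Theorem gives $\sigma\overset{d}{=}\sigma^{-1}$. In fact, for any division of $\{1,\dots,n\}$ into intervals, each diagonal block of the matrix of $\sigma$ can be transposed \emph{separately} without changing the joint law of these blocks.

\subsection*{Skew domains and shifts}
In a skew domain no wire can separate two overlapping cuts. The second half of (c) is then vacuous, and we recover Galashin's classification (Corollary \ref{cor:skew}). We also obtain a shift-invariance valid on every diagram (Corollary \ref{cor:shift}). As we recall, the last section of \cite{G} conjectures a statement of this kind; we have not checked our formulation against the one given there.

\smallskip

Section \ref{sec:ranks} sets up the matrix model. Sections \ref{sec:suff} and \ref{sec:nec} prove the two directions of the Local Symmetry Theorem, and Sections \ref{sec:cable} and \ref{sec:shift} contain the applications.

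\section{Height functions as ranks}\label{sec:ranks}

\subsection{Preliminaries}
Let $T$ be a complex torus and $X$ a smooth quasi-projective $T$-variety. We use the equivariant motivic Chern class of \cite{BSY,FRW} in the form of \cite[Theorem 4.2]{AMSS}. It is a homomorphism $\MC_y$ from the Grothendieck group of $T$-varieties over $X$ to $K_T(X)[y]$ with the following properties:
\begin{itemize}
\item it commutes with push-forward along proper equivariant maps;
\item $\MC_y[\mathrm{id}_X]=\lambda_y(T^*X):=\sum_r y^r[\Lambda^rT^*X]$;
\item if $\varphi:X'\to X$ is smooth and equivariant, with relative cotangent bundle $T^*_\varphi$, then $\MC_y[Y\times_XX'\to X']=\lambda_y(T^*_\varphi)\,\varphi^*\MC_y[Y\to X]$.
\end{itemize}
For an isolated fixed point $o\in X$ and an invariant locally closed subset $Y\subset X$, set
$$
\mu_{X,o}(Y)=\frac{\MC_{-q}[Y\to X]\big|_o}{\lambda_{-q}(T^*_oX)}.
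$$
This rational function of the characters of $T$ is additive in $Y$, and $\mu_{X,o}(X)=1$. The third property gives
\begin{equation}\label{eq:smooth}
\mu_{X',o'}(\varphi^{-1}Y)=\mu_{X,\varphi(o')}(Y)\qquad\text{for smooth equivariant }\varphi:X'\to X.
\end{equation}
In particular, $\mu$ is unchanged by restriction to an invariant open neighborhood of $o$.

\subsection{The matrix model}
Let $\C^n$ have a basis $\{e_c\}$ indexed by the wires, and let $T=(\C^*)^n$ act on $e_c$ with character $z_c^{-1}$. For a set $Q$ of ordered pairs of distinct wires, let $\A_Q$ be the space of matrices $M$ supported on $Q$. The torus acts on it by conjugation, the origin is the only fixed point, and the cotangent vector $dM_{ab}$ has character $z_a/z_b$. We write $\mu_Q=\mu_{\A_Q,0}$, and we always put $g=1-M$.

Given a diagram with a family of cuts, let $P=\{(a,b):a\prec b\}$. For $M\in\A_P$ define
$$
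r_k(M)=\rk g[I_k,J_k]-|L_k|,
$$
where $g[I,J]$ is the submatrix with rows $I$ and columns $J$. The next statement is essentially known, cf.\ \cite{KZ,AMSS}. We prove it in order to fix the conventions.

\begin{proposition}\label{prop:model}
For any integers $h_k$,
$$
\Prob\{H_k=h_k\text{ for all }k\}=\mu_P\{M:\ |A_k|-r_k(M)=h_k\text{ for all }k\}.
$$
\end{proposition}

\begin{proof}
Name the wires by their entry sites, so that $p=\mathrm{id}$ and $w\in S_n$. Let $E_i=\operatorname{span}\{e_c:c>i\}$. The variety $\Fl$ of complete flags in $\C^n$ is the disjoint union of the Schubert cells
$$
\Omega_\sigma=\big\{F:\ \dim (F_j+E_i)/E_i=\#\{c\le i:\sigma(c)\le j\}\text{ for all }i,j\big\},\qquad\sigma\in S_n .
$$
Let $F^w$ be the fixed flag with $F^w_j=\operatorname{span}\{e_c:w(c)\le j\}$, and put $f_w(\sigma)=\mu_{\Fl,F^w}(\Omega_\sigma)$. We first show by induction on the number of crossings that $f_w(\sigma)=\Prob\{\pi=\sigma\}$. For $w=\mathrm{id}$ this holds because $\Omega_{\mathrm{id}}$ is open and contains $F^{\mathrm{id}}$.

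Suppose that $a=w^{-1}(j)<b=w^{-1}(j+1)$, and put $\hat w=(j,j+1)w$, $t=z_a/z_b$, $x=x_{ab}=(1-t)/(1-qt)$. Let $\varphi:\Fl\to\overline{\Fl}$ be the $\mathbb P^1$-bundle that forgets $F_j$. The fixed points in the fiber over $o=\varphi(F^w)$ are $F^{\hat w}$ and $F^w$, and the cotangent characters of the fiber at these points are $t$ and $t^{-1}$.

Take $\sigma$ with $\sigma^{-1}(j)<\sigma^{-1}(j+1)$ and put $\hat\sigma=(j,j+1)\sigma$. Then $\Omega_\sigma\sqcup\Omega_{\hat\sigma}$ is the preimage of a Schubert cell $\overline\Omega$, and $\varphi$ maps $\Omega_{\hat\sigma}$ isomorphically onto $\overline\Omega$. Let $s=\mu_{\overline{\Fl},o}(\overline\Omega)$. By \eqref{eq:smooth},
$$
f_w(\sigma)+f_w(\hat\sigma)=s=f_{\hat w}(\sigma)+f_{\hat w}(\hat\sigma).
$$
Moreover $\varphi_*\MC_y[\Omega_{\hat\sigma}\to\Fl]=\MC_y[\overline\Omega\to\overline{\Fl}]$, so the localization formula on the fiber gives
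$$
s=\frac{1-qt}{1-t}\,f_{\hat w}(\hat\sigma)+\frac{1-qt^{-1}}{1-t^{-1}}\,f_w(\hat\sigma)
=\frac1x\,f_{\hat w}(\hat\sigma)+\Big(1+q-\frac1x\Big)f_w(\hat\sigma).
$$
Solving these equations, we get
$$
f_{\hat w}(\hat\sigma)=xf_w(\sigma)+(1-qx)f_w(\hat\sigma),\qquad
f_{\hat w}(\sigma)=(1-x)f_w(\sigma)+qxf_w(\hat\sigma).
$$
This is the action of $W_{(j,j+1),x}$, which completes the induction.

The standard chart around $F^w$ consists of the flags $F_j=\operatorname{span}\{ge_c:w(c)\le j\}$, where $g$ has unit diagonal and its other nonzero entries $g_{ab}$ satisfy $w(a)>w(b)$. In this chart $\dim(F_j+E_i)/E_i=\rk g[I,J]$. So on $\Omega_\sigma$ we have
$$
\#\{c\le i:\sigma(c)>j\}=|A|+|L|-\rk g[I,J].
$$
The chart is a unipotent group, and as a $T$-variety it is the product of its lower and upper triangular subgroups via $g=g_-g_+$. Here $1-g_+$ ranges over $\A_P$. Since $g_-$ preserves every $E_i$, the ranks depend only on $g_+$. It remains to apply \eqref{eq:smooth} to the map $g\mapsto 1-g_+$.
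\end{proof}

Taking the Schur complement of the unitriangular block $g[L_k,L_k]$, we obtain
\begin{equation}\label{eq:schur}
r_k(M)=\rk N^{L_k}(M)[A_k,B_k],\quad\text{where}\quad
N^L(M)_{ab}=\sum_{m\ge0}\ \sum_{c_1,\dots,c_m\in L}M_{ac_1}M_{c_1c_2}\cdots M_{c_mb}.
\end{equation}
The term with $m=0$ is $M_{ab}$. Only chains $a\prec c_1\prec\dots\prec c_m\prec b$ contribute.

\section{Local symmetry: sufficiency}\label{sec:suff}

Throughout this section we assume (c). We first discard the entries of $M$ that correspond to crossings present in only one of the two diagrams. We then compare the two families of ranks on the entries that remain.

\subsection{Preliminaries}
The symbol $\prec$ refers to $\D$. Let $P_0=P\cap P'$; this is a strict partial order. For a wire $c$ put
$$
U(c)=\{a:(a,c)\in P\},\qquad V(c)=\{b:(c,b)\in P\},
$$
and define $U'(c),V'(c)$ and $U_0(c),V_0(c)$ in the same way from $P'$ and $P_0$. The definitions give
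\begin{equation}\label{eq:basic}
A_k\times B_k\subset P_0;\qquad\text{if }a\prec b,\text{ then }\ b\in I_k\Rightarrow a\in I_k\ \text{ and }\ a\in J_k\Rightarrow b\in J_k .
\end{equation}
In particular, $A_k$ is closed under taking predecessors for $\prec$.

\begin{lemma}\label{lem:nest}
Let a wire $c$ lie on the same side of the cuts $k$ and $l$ in $\D$. If $A_k$ and $A_l$ both meet $U(c)$, then $A_k\cap A_l\ne\varnothing$. If $B_k$ and $B_l$ both meet $V(c)$, then $B_k\cap B_l\neq\varnothing$. The same holds for $\D'$, with $U'(c)$ and $V'(c)$.
\end{lemma}

\begin{proof}
If $c\in L_k$, then \eqref{eq:basic} gives $A_k\cap U(c)=U(c)\setminus J_k$ and $B_k\cap V(c)=V(c)\setminus I_k$. If $c\in R_k$, these two sets equal $U(c)\cap I_k$ and $V(c)\cap J_k$. The sets $I_k,I_l$ are nested, and so are $J_k,J_l$. Hence $A_k\cap U(c)$ and $A_l\cap U(c)$ are nested, and likewise for $B$.
\end{proof}

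\subsection{Removing crossings}
Fix a pair $(u,v)\in P\setminus P'$, and put
$$
\hat U=\{u\}\cup U(u),\qquad \hat V=\{v\}\cup V_0(v).
$$
These sets are disjoint. The cuts that will need attention are
$$
\K=\{k:\ A_k\cap\hat U\ne\varnothing,\ \ B_k\cap\hat V\ne\varnothing,\ \ u\notin B_k,\ \ v\notin A_k\}.
$$
Let $\F_1=\{k\in\K:v\notin R_k\}$ and $\F_2=\{k\in\K:v\notin L_k\}$.

\begin{lemma}\label{lem:family}
At least one family $\F\in\{\F_1,\F_2\}$ has both of the following properties.
\begin{enumerate}[\rm(i)]
\item The wire $u$ crosses no cut of $\F$, and in $\D'$ it lies on the same side of all of them.
\item $B_k\cap B_l\neq\varnothing$ for all $k,l\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k,l\in\K$ we have:
\begin{itemize}
\item[($\alpha$)] $A_k\cap A_l\ne\varnothing$, unless $u$ separates $k$ and $l$ in $\D$;
\item[($\beta$)] $B_k\cap B_l\ne\varnothing$, unless $v$ separates $k$ and $l$ in both $\D$ and $\D'$.
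\end{itemize}
Indeed, if $u\in A_k$ then $\hat U\subset A_k$, and ($\alpha$) is clear; the same goes for $l$. If $u$ crosses neither cut, apply Lemma \ref{lem:nest}. Similarly, if $v\in B_k$ then $\hat V\subset B_k$. If $v$ crosses neither cut, then $B_k$ and $B_l$ both meet $V(v)\cap V'(v)$, and Lemma \ref{lem:nest} can be applied in either diagram. By ($\beta$), both $\F_1$ and $\F_2$ satisfy (ii).

Say that $k\in\K$ has type $XY$ if $u\in X_k$ and $v\in Y_k$. By \eqref{eq:basic}, the possible types are
$$
AL,\quad AR,\quad LB,\quad RB,\quad LL,\quad RR.
$$
The family $\F_1$ consists of the types $AL,LL,LB,RB$, and $\F_2$ of the types $AR,RR,LB,RB$.

Since $(u,v)\notin P'$, either $w'(u)<w'(v)$ or $p'(u)>p'(v)$. In the first case $v\in B_k\cup L'_k$ implies $u\in B_k\cup L'_k$, for every $k$. In the second case the same holds with $R'_k$ in place of $L'_k$. Neither (c) nor (i) is affected by interchanging the names $L'$ and $R'$, so we may assume that this implication holds for $L'$. It yields
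\begin{equation}\label{eq:types}
\begin{aligned}
&v\in R'_k&&\text{for the types }AL,\ AR;\\
&u\in L'_k&&\text{for the types }LB,\ RB;\\
&v\in L'_k\Rightarrow u\in L'_k&&\text{for the types }LL,\ RR.
\end{aligned}
\end{equation}

\smallskip
\textbf{Case 1:} Some $k\in\K$ has type $AR$. Let $l\in\K$ have type $AL$ or $LL$, so that $v$ separates $k$ and $l$ in $\D$. If $v$ did not separate them in $\D'$, they would overlap by ($\alpha$) and ($\beta$), contradicting (c). As $v\in R'_k$, we get $v\in L'_l$. By \eqref{eq:types}, $l$ has type $LL$ and $u\in L'_l$. Thus $u\in L'_l$ for every $l\in\F_1$, and $\F_1$ satisfies (i).

\smallskip
\textbf{Case 2:} Some $k\in\K$ has type $AL$. The same argument, applied to $l$ of type $AR$ or $RR$, shows that $\F_2$ satisfies (i).

\smallskip
\textbf{Case 3:} The types $AL,AR$ are absent, and some $k\in\K$ has type $LB$. Any $l$ of type $LL$ overlaps $k$, by ($\alpha$) and ($\beta$). The wire $u$ does not separate them in $\D$, hence it does not in $\D'$, and so $u\in L'_l$. Thus $\F_1$ satisfies (i).

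\smallskip
\textbf{Case 4:} The types $AL,AR,LB$ are absent. Then $u\in R_k$ for all $k\in\F_2$, and any two members of $\F_2$ overlap by ($\alpha$) and ($\beta$). By (c), $u$ separates no two of them in $\D'$, so $\F_2$ satisfies (i).
\end{proof}

\begin{proposition}\label{prop:remove}
There is a smooth $T$-equivariant map $\Phi:\A_P\to\A_{P_0}$ such that $r_k\circ\Phi=r_k$ for all $k$.
\end{proposition}

\begin{proof}
We remove the pairs $(u,v)\in P\setminus P_0$ one at a time, in decreasing order of $p(u)$, and for fixed $u$ in increasing order of $p(v)$. Let $Q$ be the set of pairs present just before $(u,v)$ is removed. It suffices to construct a map $\A_Q\to\A_{Q\setminus\{(u,v)\}}$ with the stated properties. The chosen order guarantees two things. First, $\hat U\times\hat V\subset Q$. Second, the rows of $M\in\A_Q$ indexed by $\hat V$ are already supported on $P_0$, so the corresponding rows of $g$ are supported on $\hat V$.

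The map will be a rank one modification $g\mapsto g-g_{uv}\,\xi\eta$, with a column vector $\xi$ supported on $\hat U$ and a row vector $\eta$ supported on $\hat V$.

\smallskip
\textbf{Step 1: A criterion for preserving a rank.} Say that the cut $k$ \emph{absorbs} $\xi$ if $\xi$ is a linear combination of the vectors $e_c$ with $c\in\hat U\setminus I_k$ and $ge_c$ with $c\in\hat U\cap J_k$. Say that it absorbs $\eta$ if $\eta$ is a linear combination of the rows $e_c^{\top}$ with $c\in\hat V\setminus J_k$ and $e_c^{\top}g$ with $c\in\hat V\cap I_k$.

If $k$ absorbs $\xi$, there is a vector $\lambda$ supported on $\hat U\cap J_k$ such that, for every $s\in\C$,
$$
(g+s\xi\eta)[I_k,J_k]=g[I_k,J_k]\cdot(1+s\lambda\eta)[J_k,J_k].
$$
The last factor is invertible, because $\lambda$ and $\eta$ have disjoint supports. So $r_k$ is unchanged. By the transposed argument, the same is true if $k$ absorbs $\eta$.

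We will use the following observation.
\begin{itemize}
\item[($*$)] If $S\subset\hat U$ is closed under predecessors and $S\cap A_k=\varnothing$, then $k$ absorbs every vector in $\C^S$.
\end{itemize}
Indeed, $g$ preserves $\C^S$, and each $c\in S$ satisfies $c\notin I_k$ or $c\in J_k$. Choosing $e_c$ or $ge_c$ accordingly gives a unitriangular basis of $\C^S$. In the same way, if $B_k\cap\hat V=\varnothing$, then $k$ absorbs every row vector supported on $\hat V$.

\smallskip
\textbf{Step 2: The row.} Take $\F$ from Lemma \ref{lem:family}. Put $\eta=e_v^\top$ if $\F=\F_1$, and $\eta=e_v^\top g$ if $\F=\F_2$. The first row is absorbed whenever $v\in A_k\cup R_k$, and the second whenever $v\in A_k\cup L_k$. Thus $\eta$ is absorbed by all $k\in\K\setminus\F$, by all $k$ with $v\in A_k$, and by all $k$ with $B_k\cap\hat V=\varnothing$. By ($*$), a cut with $A_k\cap\hat U=\varnothing$ absorbs any $\xi$. It remains to find $\xi$ that is absorbed by all $k\in\F$ and by all $k$ with $u\in B_k$.

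\smallskip
\textbf{Step 3: The column.} Write $U=U(u)$, and put
$$
S_L=\bigcup_{k\in\F:\ u\in L_k}(A_k\cap U),\qquad S_R=\bigcup_{l\in\F:\ u\in R_l}(A_l\cap U).
$$
Both sets are closed under predecessors. Let $k,l\in\F$ with $u\in L_k\cap R_l$. By (i), $u$ separates these cuts in $\D$ but not in $\D'$, so they do not overlap. By (ii), this forces $A_k\cap A_l=\varnothing$. Lemma \ref{lem:nest}, applied in $\D'$, now shows that $A_k$ and $A_l$ cannot both meet $U_0(u)$. Therefore $S_L\cap S_R=\varnothing$, and at least one of $S_L,S_R$ misses $U_0(u)$. Note also that $u\in B_k$ implies $A_k\subset U_0(u)$.

Suppose first that $S=S_L$ misses $U_0(u)$. The vectors $e_c$, $c\in S$, and $ge_c$, $c\in U\setminus S$, form a unitriangular basis of $\C^U$, and $ge_u-e_u\in\C^U$. Hence there is a unique vector
$$
\xi\in\big(e_u+\C^S\big)\cap g\big(e_u+\C^{U\setminus S}\big).
$$
By the first description and ($*$), $\xi$ is absorbed by every $k$ with $u\notin I_k$ and $A_k\cap S=\varnothing$. This covers the cuts with $u\in B_k$ and the cuts of $\F$ with $u\in R_k$. If $k\in\F$ and $u\in L_k$, then $\hat U\setminus S$ lies in $I_k$ and misses $A_k$. So it lies in $J_k$, and the second description shows that $k$ absorbs $\xi$.

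Otherwise $S=S_R$ misses $U_0(u)$. In this case we take the unique vector
$$
\xi\in g\big(e_u+\C^S\big)\cap\big(e_u+\C^{U\setminus S}\big).
$$
By the first description and ($*$), it is absorbed by every $k$ with $u\in J_k$ and $A_k\cap S=\varnothing$. This covers the cuts with $u\in B_k$ and the cuts of $\F$ with $u\in L_k$. If $k\in\F$ and $u\in R_k$, then $\hat U\setminus S$ misses both $J_k$ and $A_k$. So it misses $I_k$, and the second description shows that $k$ absorbs $\xi$.

\smallskip
\textbf{Step 4: The map.} We have $\xi_u=\eta_v=1$, so $g\mapsto g-g_{uv}\xi\eta$ defines a map $\A_Q\to\A_{Q\setminus\{(u,v)\}}$. It preserves every $r_k$ by Steps 1--3.

The vector $\xi$ is a polynomial in the entries of $g[\hat U,\hat U]$, and $\eta$ depends only on row $v$. None of these entries changes when a multiple of $\xi\eta$ is added to $g$. Our map, paired with the coordinate $g_{uv}$, is therefore an isomorphism $\A_Q\to\A_{Q\setminus\{(u,v)\}}\times\C$, and so the map is smooth. Finally, conjugating $g$ by $\tau=\operatorname{diag}(\tau_c)$ replaces $\xi$ by $\tau\xi/\tau_u$ (by uniqueness), $\eta$ by $\tau_v\eta\tau^{-1}$, and $g_{uv}$ by $\tau_ug_{uv}/\tau_v$. So the map is equivariant.
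\end{proof}

\subsection{Symmetry theorem}
For a wire $c$, define $\Pi_c:\A_{P_0}\to\A_{P_0}$ by
$$
(\Pi_cM)_{ab}=M_{ab}+M_{ac}M_{cb}\quad(a,b\ne c),\qquad(\Pi_cM)_{ac}=M_{ac},\qquad(\Pi_cM)_{cb}=-M_{cb}.
$$
Up to signs, this is Tucker's principal pivot \cite{Tu} of $g$ at $c$. It is well defined because $P_0$ is transitive, and it is an equivariant involution. The next lemma shows that it moves $c$ to the other side of every cut that $c$ does not cross.

\begin{lemma}\label{lem:pivot}
Let $A,B,L$ be disjoint sets of wires. Then
$$
\rk N^L(\Pi_cM)[A,B]=\begin{cases}\rk N^{L\triangle\{c\}}(M)[A,B],&c\notin A\cup B,\\ \rk N^L(M)[A,B],&c\in A\cup B.\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose that $c\notin L$, and expand each factor in \eqref{eq:schur}. A chain visits $c$ at most once, so with $N=N^L(M)$ we get, for $a,b\ne c$,
$$
N^L(\Pi_cM)_{ab}=N_{ab}+N_{ac}N_{cb}=N^{L\cup\{c\}}(M)_{ab},
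$$
while $N^L(\Pi_cM)_{ac}=N_{ac}$ and $N^L(\Pi_cM)_{cb}=-N_{cb}$. If $c\notin A\cup B$, this is the claim. If $c\in A$ or $c\in B$, these formulas describe invertible row or column operations on $N[A,B]$. The case $c\in L$ follows because $\Pi_c$ is an involution.
\end{proof}

\begin{theorem}\label{th:suff}
For every $q\in[0,1]$, condition {\rm(c)} implies that $(H_k)_k$ and $(H'_k)_k$ have the same law.
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop:model} and \ref{prop:remove} and formula \eqref{eq:smooth} to each of the two diagrams. It remains to show that $(r_k)_k$ and $(r'_k)_k$ have the same distribution under $\mu_{P_0}$.

Call a wire $c$ \emph{relevant} to $k$ if $c\notin A_k\cup B_k$, the set $A_k$ meets $U_0(c)$, and $B_k$ meets $V_0(c)$. Since $P_0$ is transitive, every interior wire of a $P_0$-chain from $A_k$ to $B_k$ that does not cross $k$ is relevant to $k$. So for $M\in\A_{P_0}$ and $L$ disjoint from $A_k\cup B_k$, the matrix $N^L(M)[A_k,B_k]$ depends on $L$ only through its relevant elements.

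Let $c$ be relevant to both $k$ and $l$. If $c$ lies on the same side of them in one of the diagrams, then they overlap by Lemma \ref{lem:nest}, and by (c) the wire lies on the same side of them in the other diagram too. Hence, on passing from $\D$ to $\D'$, either $c$ keeps its side for all the cuts to which it is relevant, or it changes its side for all of them. Let $\Theta$ be the set of wires that change their side for at least one such cut, and let $\Pi$ be the composition of the $\Pi_c$, $c\in\Theta$, in any order.

The sets $L_k\triangle(\Theta\setminus(A_k\cup B_k))$ and $L'_k$ have the same relevant elements. By \eqref{eq:schur} and Lemma \ref{lem:pivot}, $r_k\circ\Pi=r'_k$ for every $k$. Since $\Pi$ is an equivariant automorphism of $\A_{P_0}$, the claim follows from \eqref{eq:smooth}.
\end{proof}

\section{Local symmetry: necessity}\label{sec:nec}

It is clear that (a) implies (b). To prove that (b) implies (c), we first compute one two-point probability.

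\begin{lemma}\label{lem:pair}
Let the wires enter in the order $a,c_1,\dots,c_m,b$ and exit in the order $b,c_1,\dots,c_m,a$. Put $\gamma_c=qx_{ac}x_{cb}$. Then
\begin{equation}\label{eq:pair}
\Prob\{H(1,1)=H(m+1,m+1)=1\}=x_{ab}-x_{ab}(1-x_{ab})\Big(1-\prod_{s=1}^m\gamma_{c_s}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Draw the diagram so that $a$ crosses $c_1,\dots,c_m$ and then $b$, after which $b$ crosses $c_m,\dots,c_1$. We have $H(m+1,m+1)=1$ exactly when an exchange occurs at the crossing of $a$ and $b$. This has probability $x_{ab}$, whatever happened before.

Given this event, $H(1,1)=0$ means that color $1$ ends at site $1$. For this to happen, it must stop at some site $r\le m$ on its way to the right, stay there at the crossing of $c_r$ and $b$, and then make $r-1$ steps to the left. The probability of this is
$$
\sum_{r=1}^m(1-x_{ac_r})(1-x_{c_rb})\prod_{s<r}\gamma_{c_s}.
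$$
By \eqref{eq:x}, $(1-x_{ac})(1-x_{cb})=(1-x_{ab})(1-\gamma_c)$, so the sum telescopes.
\end{proof}

\begin{theorem}\label{th:nec}
If $0<q<1$ and all cuts are proper, then {\rm(b)} implies {\rm(c)}.
\end{theorem}

\begin{proof}
\textbf{One cut.} By Theorem \ref{th:suff}, the law of $H_k$ can be computed in the rectangle in which each wire of $A_k$ crosses each wire of $B_k$, and all other wires are placed on the far right. There $H_k\le|A_k|$, with equality exactly when an exchange occurs at every crossing. So the largest value of $H_k$ has weight $\prod_{a\in A_k,\,b\in B_k}x_{ab}$. The poles $z_b=qz_a$ of this product determine $A_k\times B_k$. Hence $A_k=A'_k$ and $B_k=B'_k$.

\smallskip
\textbf{Two cuts.} Let $k$ and $l$ overlap. If $A_k\cap B_l\ne\varnothing$, then $i_l<i_k$ and $j_l>j_k$, so no wire separates the cuts. The same holds in $\D'$, and therefore $Z_{kl}=Z'_{kl}=\varnothing$. The case $A_l\cap B_k\neq\varnothing$ is symmetric.

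Assume now that $A_k\cup A_l$ and $B_k\cup B_l$ are disjoint. We show that the law of $(H_k,H_l)$ determines $Z=Z_{kl}$. Put $A^\circ=A_k\cap A_l$, $A^k=A_k\setminus A_l$, $A^l=A_l\setminus A_k$, and similarly for $B$. Consider the diagram
$$
\begin{array}{ll}
\text{entry order:}&A^l,\ A^\circ\ \big|\ B^l,\ Z,\ A^k\ \big|\ B^\circ,\ B^k,\\[2pt]
\text{exit order:}&B^l,\ B^\circ\ \big|\ A^l,\ Z,\ B^k\ \big|\ A^\circ,\ A^k,
\end{array}
$$
in which each block keeps its internal order and all other wires are on the far right. The first bars define a cut with crossing sets $A_l,B_l$, and the second bars define one with crossing sets $A_k,B_k$. The separating set of these cuts is $Z$. By Theorem \ref{th:suff}, we may compute the law of $(H_k,H_l)$ in this diagram.

Fix $a\in A^\circ$ and $b\in B^\circ$. Let $z_d\to0$ for $d\in(A_k\cup A_l)\setminus\{a\}$, and let $z_d\to\infty$ for $d\in(B_k\cup B_l)\setminus\{b\}$. A wire $d$ of the first kind has no predecessor for $\prec$, so all its parameters tend to $1$. It is crossed only by wires coming from its right, and by induction all colors on its right are larger than its own. In the limit, an exchange therefore occurs at each of its crossings, and both wires keep their colors there. The same holds for the wires of the second kind, which have no successors.

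All these wires can thus be deleted. What remains is the diagram of Lemma \ref{lem:pair} with $\{c_1,\dots,c_m\}=Z$, and $\Prob\{H_k=|A_k|,\,H_l=|A_l|\}$ tends to the right-hand side of \eqref{eq:pair}. This expression determines $\prod_{c\in Z}\gamma_c$. Since $0<q<1$, that product has a pole at $z_c=qz_a$ exactly when $c\in Z$. Hence $Z_{kl}=Z'_{kl}$.
\end{proof}

\begin{example}\label{ex:three}
Take three wires $1\prec2\prec3$. The cuts $(1,1)$ and $(2,2)$ both have $A=\{1\}$ and $B=\{3\}$, and wire $2$ separates them. Each of the two heights is Bernoulli with parameter $x_{13}$. However, by \eqref{eq:pair} they differ with probability $2x_{13}(1-x_{12})(1-x_{23})$. So the pairs $(H(1,1),H(2,2))$ and $(H(1,1),H(1,1))$ have the same one-dimensional marginals and different laws. Thus pairs cannot be replaced by single cuts in (b).
\end{example}

\begin{remark}
The restriction on $q$ in Theorem \ref{th:nec} is needed. For $q=1$ the model is deterministic. For $q=0$, the right-hand side of \eqref{eq:pair} detects only whether $m=0$. We also make no claim about additional identities at special values of the rapidities.
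\end{remark}

\section{Reversing arbitrary swaps inside a diagram}\label{sec:cable}

A \emph{cable} in a diagram $\D$ is a set of $m$ wires that enter at the sites $i_0+1,\dots,i_0+m$ and exit at the sites $j_0+1,\dots,j_0+m$, in any order. Define a bijection $\theta$ of the square $\Delta_0=(i_0,i_0+m]\times(j_0,j_0+m]$ by
$$
\theta(i_0+r,\ j_0+s)=(i_0+m+1-s,\ j_0+m+1-r).
$$
Let $\D^*$ be the diagram obtained by applying $\theta$ to the pair $(p(c),w(c))$ for each wire $c$ of the cable. All other wires stay in place, and every wire keeps its rapidity. In other words, the cable is rotated by 180 degrees.

Let $\Sigma_1,\Sigma_2$ be finite sequences of swaps on the sites $1,\dots,m$, with arbitrary bonds and arbitrary parameters in $[0,1]$. For such a sequence $\Sigma$, let $\Sigma^*$ consist of the same swaps in the opposite order, with each site $r$ replaced by $m+1-r$. Starting from the packed configuration, we define two random permutations.
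\begin{itemize}
\item For $\pi$, apply $\Sigma_1$ at the entry sites of the cable, then $\D$, and then $\Sigma_2$ at the exit sites of the cable.
\item For $\pi^*$, apply $\Sigma_2^*$, $\D^*$ and $\Sigma_1^*$ in the same way.
\end{itemize}
Let $\Gamma$ and $\Gamma^*$ be the graphs of $\pi$ and $\pi^*$, and put
$$
\Delta_1=[1,i_0]\times(j_0+m,n],\qquad\Delta_2=(i_0+m,n]\times[1,j_0].
$$

\begin{theorem}\label{th:cable}
For every $q\in[0,1]$, every diagram, every cable and all $\Sigma_1,\Sigma_2$,
$$
\big(\theta(\Gamma\cap\Delta_0),\ \Gamma\cap\Delta_1,\ \Gamma\cap\Delta_2\big)\overset d=\big(\Gamma^*\cap\Delta_0,\ \Gamma^*\cap\Delta_1,\ \Gamma^*\cap\Delta_2\big).
$$
\end{theorem}

\begin{proof}
We use induction on the total number of swaps in $\Sigma_1$ and $\Sigma_2$.

\textit{Base case.} Suppose both sequences are empty. For $0\le r,s\le m$, match the cut $(i_0+r,j_0+s)$ of $\D$ with the cut $(i_0+m-s,j_0+m-r)$ of $\D^*$. Match with itself each cut $(i,j)$ such that $i\le i_0$, $j\ge j_0+m$, or $i\ge i_0+m$, $j\le j_0$. Matched cuts have the same sets $A$ and $B$. The wires outside the cable keep their sides. A wire of the cable crosses all cuts of the second kind, and changes its side for every cut of the first kind that it does not cross. So (c) holds, and Theorem \ref{th:suff} applies. The claim follows from
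$$
\mathbf 1_{\pi(i)=j}=H(i,j-1)-H(i,j)-H(i-1,j-1)+H(i-1,j).
$$

\textit{Induction step.} Let $Y(\D)$ be the product of the swaps of $\D$, viewed as a linear operator on configurations. It does not depend on the drawing, by the Yang-Baxter equation \cite{LLT}. On a fixed bond we have
$$
W_x=1+x(W_1-1),\qquad W_xW_{x'}=W_{x+x'-(1+q)xx'}.
$$
Since $x_{ab}^{-1}+x_{ba}^{-1}=1+q$, the swaps with parameters $x_{ab}$ and $x_{ba}$ are mutually inverse.

Rotation is an involution, so we may assume that $\Sigma_1$ is nonempty. Let its last swap $W$ have parameter $x$, and act on the entry sites of wires $a$ (left) and $b$ (right). Let $\D_1$ be the diagram in which these two entry sites are interchanged. Then $Y(\D_1)=Y(\D)W_{x_{ba}}$ on this bond. Indeed, the extra swap either adds the crossing $b\prec a$, or cancels the crossing $a\prec b$, which can be drawn first. Hence, with $\beta=x/x_{ba}$,
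$$
Y(\D)\,W=(1-\beta)\,Y(\D)+\beta\,Y(\D_1).
$$
The first swap $W^*$ of $\Sigma_1^*$ has parameter $x$, and acts on the exit sites of $b$ (left) and $a$ (right) in $\D^*$. The same reasoning gives
$$
W^*\,Y(\D^*)=(1-\beta)\,Y(\D^*)+\beta\,Y(\D_1^*).
$$
The coefficients in the two expansions agree, so the induction hypothesis for $\D$ and $\D_1$ completes the proof.
\end{proof}

\begin{remark}
Take $m=n$, let $\D$ have no crossings, and let $\Sigma_2$ be empty. With $w_0(r)=n+1-r$, the theorem reads $\pi^*\overset d=w_0\pi^{-1}w_0$. The swap rule is invariant under reflecting sites and colors simultaneously. So $w_0\pi^*w_0$ has the law of the permutation produced by $\Sigma_1$ run backwards, and we recover the Symmetry Theorem of \cite{BB}. If instead $\D$ is a rectangle, the cable consists of its horizontal lines, and both sequences are empty, we recover the flip theorem of \cite{G} for rectangles.
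\end{remark}

\begin{corollary}\label{cor:triangle}
Let $\D$ be the diagram in which all wires cross, with arbitrary rapidities, and put $\sigma=w_0\pi$. Divide $\{1,\dots,n\}$ into intervals. The joint law of the corresponding diagonal blocks of the permutation matrix of $\sigma$ is unchanged when any subset of these blocks is transposed.
\end{corollary}

\begin{proof}
The wires entering in one interval form a cable, and $\D^*=\D$. In terms of $\sigma$, the square $\Delta_0$ is the diagonal block of this interval, $\theta$ is its transposition, and all other diagonal blocks lie in $\Delta_1\cup\Delta_2$. Apply Theorem \ref{th:cable} to the chosen blocks one after another.
\end{proof}

\section{Skew domains and shifts}\label{sec:shift}

In some situations the second half of (c) follows from the first. One-dimensional marginals then determine the joint law.

\begin{corollary}\label{cor:skew}
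Let $0<q<1$, and suppose that neither $\D$ nor $\D'$ contains three pairwise crossing wires. If all cuts are proper and $H_k\overset d=H'_k$ for each $k$, then $(H_k)_k\overset d=(H'_k)_k$.
\end{corollary}

\begin{proof}
The first part of the proof of Theorem \ref{th:nec} gives $A_k=A'_k$ and $B_k=B'_k$. If a wire $c$ separated two overlapping cuts, then for $a\in A_k\cap A_l$ and $b\in B_k\cap B_l$ we would have $a\prec c\prec b$. So $Z_{kl}=Z'_{kl}=\varnothing$ for all overlapping pairs, and Theorem \ref{th:suff} applies.
\end{proof}

In a skew domain every crossing involves one horizontal and one vertical line. Corollary \ref{cor:skew} therefore contains the classification of \cite{G}. Domains with different sets of lines are compared by adding the missing wires on the far right, where they cross nothing.

The next statement moves one cut by a diagonal step, in the spirit of \cite{BGW}, with no restriction on the diagrams.

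\begin{corollary}\label{cor:shift}
Let $q\in[0,1]$ and $1\le\alpha,\delta\le n$. Let $\mathcal Q$ be the union of the two quadrants of cuts $\{i<\alpha,\ j\ge\delta\}$ and $\{i\ge\alpha,\ j<\delta\}$. Suppose that each cut of $\mathcal Q$ has the same sets $A,B$ in $\D$ as in $\D'$, and that the cut $(\alpha,\delta)$ of $\D$ has the same sets $A,B$ as the cut $(\alpha-1,\delta-1)$ of $\D'$. Then
$$
\big(H(\alpha,\delta),\ \{H(\kappa)\}_{\kappa\in\mathcal Q}\big)\overset d=\big(H'(\alpha-1,\delta-1),\ \{H'(\kappa)\}_{\kappa\in\mathcal Q}\big).
$$
\end{corollary}

\begin{proof}
A wire can separate two cuts only if one of them is strictly larger than the other in both coordinates. In either family, this happens only for two cuts of the same quadrant, say with $i_l<i_k$ and $j_l<j_k$. The cut $(i_k,j_l)$ then lies in that quadrant too, and $Z_{kl}$ is obtained from its set $A$ by removing $A_k\cup A_l$. Hence $Z_{kl}=Z'_{kl}$, and Theorem \ref{th:suff} applies.
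\end{proof}

\begin{example}
The hypotheses of Corollary \ref{cor:shift} hold with $\D'=\D$ whenever some wire enters at $\alpha$ and exits at $\delta$. In this case exactly one wire changes its side.
\end{example}

\end{document}
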